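\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\se}{\diamondsuit}
\newcommand{\nn}{\varnothing}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{Z}_{\ge0}}
\newcommand{\Par}{\mathcal{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\coeff}{\big|}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\begin{document}

\title[Positivity and duality for deformed characters]
{Positivity and duality for deformed universal characters:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

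\begin{abstract}
Shimozono and Zabrocki deformed the universal characters of the classical
groups by creation operators, and showed that the resulting polynomials have
nonnegative coefficients and obey a transpose duality. Both properties were
deduced from substantial theorems on generalized Kostka polynomials. We give
a short proof from the definition of the operators, which includes proofs of
those theorems. Positivity comes from a geometric series and the antisymmetry
of the Vandermonde determinant. Duality comes from a commutation relation
between the operators and their transposes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Deformed universal characters}
Besides the Schur functions, the ring of symmetric functions has three bases
$\{s^\se_\la\}$ that multiply like the characters of symplectic and
orthogonal groups of large rank; see \cite{KT} \cite{SZ}. Shimozono and
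Zabrocki \cite{SZ} deformed the creation operators of these bases and obtained
two families of polynomials, $d_{\la R}(t)$ and $K^\se_{\la;R}(t)$. Their main
theorem, Theorem \ref{th:main} below, says that $d_{\la\mu}(t)$ does not depend
on the basis and has nonnegative coefficients, and that for a dominant sequence
of rectangles $R$ the polynomials $K^\se_{\la;R}(t)$ have nonnegative
coefficients and satisfy a transpose duality. They also posed the $X=M=K$
conjecture, which was settled in \cite{LOS} \cite{OS} and is not discussed here.

\subsection{Earlier proofs}
A short computation expresses these polynomials through the generalized Kostka
polynomials of type $A$. It is done in \cite{SZ}, and independently for
single rows by Lecouvey \cite{Le1} \cite{Le2}. The difficulty lies in the two
type $A$ theorems that are then quoted.

The first is positivity. For single rows this is the positivity of the
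Kostka-Foulkes polynomials, which has proofs by the charge statistic \cite{LS}
and by graded representations \cite{GP}, among others. For rectangles it has
been proved by cohomology vanishing \cite{Br}, by cyclage of
Littlewood-Richardson tableaux \cite{Sh1}, and by affine Demazure crystals
\cite{BMP}. It also follows from the work of Di Francesco and Kedem on quantum
cluster algebras \cite{DK2} \cite{DK3}.

The second is duality, conjectured by Kirillov and Shimozono \cite{KS}. The
proof in \cite{SZ} passes from operators to the graded characters of \cite{SW}
by \cite{SZ0}, then to tableaux by \cite{Sh1}, and then uses the transpose
symmetry of the generalized charge \cite{ScWa} \cite{Sh2}.

\subsection{Positivity by a geometric series}
We use none of these results. We assume only textbook facts: the formulae of
Cauchy, Weyl and Littlewood, and the nonnegativity and transpose symmetry of
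the Littlewood-Richardson coefficients.

In finitely many variables the operator that creates a rectangle is an
invertible difference operator on Laurent series. A quadratic relation expands
its inverse as a positive series in the operators for narrower rectangles,
and this gives an induction on the width. The terms to which the induction
does not apply have constant term zero, because they are antisymmetric in two
variables.

This argument owes much to Di Francesco and Kedem. The use of inverses, the
limit \eqref{eq:limit}, and the removal of unwanted terms one width at a time
come from their proof of the $M=N$ identity \cite{DK1} \cite{DK2} for the
fermionic formula \cite{KR} \cite{HKOTY}. The difference operators are theirs
too \cite{DK3}. They work in an abstract quantum torus, remove the unwanted
terms by a consequence of the Laurent phenomenon, and afterwards identify the
result with a product of difference operators. Inverting the difference
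operators themselves replaces all of this by Lemma \ref{lem:sym}, and no
fermionic sum has to be computed. A related antisymmetry at $t=1$ is noted in
\cite[Remark 8.8]{HKOTY}.

\subsection{Duality by a commutation relation}
On a difference of alphabets $\bx-\by$ of suitable sizes, a creation operator
shifts only the variables $\bx$ and a transposed operator shifts only the
variables $\by$. Hence they commute up to a power of $t$, and duality follows
by reordering a product. Restricting Macdonald operators to two alphabets is an
idea of Sergeev and Veselov \cite{SV}. We have not found the commutation
relation (Proposition \ref{pp:mixed}), or this proof of duality, in the
literature.

\subsection{Outline}
Section \ref{sec:pleth} fixes notation. Section \ref{sec:def} states the theorem
and reduces it to type $A$, by a condensed form of the computation in
\cite{SZ}. Section \ref{sec:rect} proves two lemmas on the operators for
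rectangles. Sections \ref{sec:pos} and \ref{sec:dual}, which are independent
of each other, prove positivity and duality.

\section{Plethystic formulae}\label{sec:pleth}

Let $\La$ be the ring of symmetric functions in $X$ over $\Q(t)$ \cite{Mac}.
Inside plethystic brackets $t$ is a letter. Write $\la'$ for the transpose of
$\la$, $\Omega=\sum_{r\ge0}h_r$, $P^\perp$ for the adjoint of multiplication by
$P$, and $\tau_A$ for the translation $P[X]\mapsto P[X+A]$. An operator on
$\La$ is determined by its value on $\Omega[XY]=\sum_\la s_\la[X]s_\la[Y]$, and
$P^\perp\Omega[XY]=P[Y]\,\Omega[XY]$.

Suppose that $g[X+Z]=g[X]+g[Z]+cXZ$ with $c\in\Z[t]$. Then
\begin{equation}\label{eq:conj}
 \Omega[g]^\perp\circ\Omega[ZX]\circ\Omega[-g]^\perp
 =\Omega[g[Z]]\,\Omega[ZX]\,\tau_{cZ},
\end{equation}
since both sides send $\Omega[XY]$ to $\Omega[g[Z]+cYZ+X(Y+Z)]$.

For $Z=z_1+\dots+z_k$ put $Z^*=z_1^{-1}+\dots+z_k^{-1}$ and
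$\Delta(Z)=\prod_{i<j}(1-z_j/z_i)$. Let $F$ be a symmetric Laurent polynomial
in $Z$, and let $F_\nu$ be the coefficient of $z^\nu$ in $\Delta(Z)F$. Since
$z_1^{k-1}z_2^{k-2}\dotsm z_{k-1}\Delta(Z)F$ is antisymmetric,
\begin{equation}\label{eq:vanish}
 F_\nu=0\qquad\text{if $\nu_{i+j}-\nu_i=j$ for some $i$ and some $j>0$.}
\end{equation}
For weakly decreasing $\nu\in\Z^k$, Weyl's formula says that $F_\nu$ is the
coefficient of the $GL_k$ character $s_\nu[Z]$ in $F$. These characters are
orthonormal, so for a partition $\mu$ with at most $k$ parts
\begin{equation}\label{eq:shift}
 (s_\mu[Z^*]F)_{(a^k)}=F_{(a+\mu_1,\dots,a+\mu_k)},\qquad
 (s_\mu[Z]F)_{(a^k)}=F_{(a-\mu_k,\dots,a-\mu_1)}.
\end{equation}
We apply these facts to series one degree in $X$ at a time.

\section{Deformed universal characters}\label{sec:def}

\subsection{Bases and operators}
The definitions in this subsection are those of \cite{SZ}. The symbol $\se$
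stands for one of the partitions $\nn,(1),(2),(1,1)$. Put
\[
 f_\nn=0,\qquad f_{(1)}=s_1+s_{11},\qquad f_{(2)}=s_2,\qquad f_{(1,1)}=s_{11},
\]
and $s^\se_\la=\Omega[-f_\se]^\perp s_\la$. Littlewood's formulae
\cite[I.5, Examples 4 and 5]{Mac} read
\begin{equation}\label{eq:Litt}
 \Omega[f_\se]=\sum_{\nu\in\Par^\se}s_\nu,
\end{equation}
where $\Par^\se$ consists, in the four cases, of the empty partition, all
partitions, those with even rows, and those with even columns.

An operator series $U(Z)$ has coefficients $U_\nu$ given by
$U(Z)=\sum_{\nu\in\Z^k}z^\nu U_\nu$. The creation operators of the bases are
\[
 B(Z)=\Delta(Z)\,\Omega[ZX]\,\tau_{-Z^*},\qquad
 B^\se(Z)=\Omega[-f_\se]^\perp B(Z)\,\Omega[f_\se]^\perp .
\]
The $t$-analogue \cite{Z} of an operator $U$ is
$\widetilde UP[X]=U^YP[tX+(1-t)Y]\coeff_{Y\to X}$, where $U^Y$ acts on the
alphabet $Y$. It turns $F[X]\,\tau_A$ into $F[X]\,\tau_{(1-t)A}$. Thus
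\begin{equation}\label{eq:tB}
 \tB(Z)=\Delta(Z)\,\Omega[ZX]\,\tau_{(t-1)Z^*},
\end{equation}
which is the parabolic version \cite{SZ0} of Jing's operator \cite{J}.
The operator $\tB_\nu$ raises degree by $|\nu|$, and $\tB_\nu1=s_\nu$ when
$\nu$ is a partition. With a subscript $t^2$ indicating that $t$ is replaced by
$t^2$, let
\[
 H^\se(Z)=\Omega[f_\se[tX]-f_\se]^\perp\,\tB_{t^2}(Z)\,
 \Omega[f_\se-f_\se[tX]]^\perp .
\]
For a sequence of partitions $R=(R_1,\dots,R_L)$ define polynomials in $\Z[t]$ by
\begin{align*}
 \BB_R=\tB_{R_1}\dotsm\tB_{R_L}1&=\sum_\la c_{\la;R}(t)\,s_\la,\\
 \tB^\se_{R_1}\dotsm\tB^\se_{R_L}1&=\sum_\la d^\se_{\la R}(t)\,s^\se_\la,\\
 H^\se_{R_1}\dotsm H^\se_{R_L}1&=\sum_\la K^\se_{\la;R}(t)\,s^\se_\la .
\end{align*}
When $R$ is the sequence of rows of a partition $\mu$, we write $\mu$ for $R$.

\subsection{The theorem}
A sequence of rectangles $R_i=(a_i^{k_i})$ is \emph{dominant} if the widths
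$a_i$ weakly decrease. Then $R'$ denotes any dominant rearrangement of the
transposed rectangles. Put $|R|=\sum_i|R_i|$ and
\[
 \|R\|=\sum_{i<j}\min(a_i,a_j)\min(k_i,k_j).
\]

\begin{theorem}[Shimozono and Zabrocki \cite{SZ}]\label{th:main}
Let $\la$ be a partition and $R$ a sequence of partitions.
\begin{enumerate}
\item For every $\se$, with $c^\sigma_{\la\nu}$ the Littlewood-Richardson
coefficient,
\[
 K^\se_{\la;R}(t)=t^{|R|-|\la|}\sum_\sigma c_{\sigma;R}(t^2)
 \sum_{\nu\in\Par^\se}c^\sigma_{\la\nu}.
\]
\item The polynomial $d_{\la R}(t)=d^\se_{\la R}(t)$ is the same for the three
$\se\ne\nn$. For a partition $\mu$ one has
$d_{\la\mu}(t^2)=K^{(1,1)}_{\la;\mu}(t)$.
\item If $R$ is a dominant sequence of rectangles, then
$K^\se_{\la;R}(t)\in\N[t]$. In particular $d_{\la\mu}(t)\in\N[t]$.
\item If $R$ is a dominant sequence of rectangles, then
\[
 K^{\se'}_{\la';R'}(t)=t^{2(\|R\|+|R|-|\la|)}K^\se_{\la;R}(t^{-1}).
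\]
\end{enumerate}
\end{theorem}

\begin{proof}
The operator $\Omega[f_\se]^\perp$ sends $s^\se_\la$ to $s_\la$, and every
$\Omega[g]^\perp$ fixes $1$. So the product that defines $K$ telescopes to
\begin{equation}\label{eq:K}
 \sum_\la K^\se_{\la;R}(t)\,s_\la
 =\Omega[f_\se[tX]]^\perp\bigl(\BB_R\coeff_{t\to t^2}\bigr).
\end{equation}
With \eqref{eq:Litt} this is (1).

Let $\se\ne\nn$, so that $f_\se[X+Z]=f_\se[X]+f_\se[Z]+XZ$. Apply
\eqref{eq:conj} with $g=-f_\se$ and take the $t$-analogue:
\[
 \tB^\se(Z)=\Delta(Z)\,\Omega[-f_\se[Z]]\,\Omega[ZX]\,\tau_{(t-1)(Z+Z^*)}.
\]
If $h[X+Z]=h[X]+h[Z]+tXZ$, then \eqref{eq:conj} with $g=h-f_\se$ gives
\begin{equation}\label{eq:master}
 \Omega[h-f_\se]^\perp\,\tB(Z)\,\Omega[f_\se-h]^\perp
 =\Omega[h[Z]]\,\tB^\se(Z).
\end{equation}
Take $h=t\,s_{11}$. Then
\[
 \Omega[f_\se]^\perp\,\tB^\se(Z)\,\Omega[-f_\se]^\perp
 =\Omega[-t\,s_{11}[Z]]\;\Omega[t\,s_{11}]^\perp\,\tB(Z)\,
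 \Omega[-t\,s_{11}]^\perp .
\]
The coefficients of the left side create $\sum_\la d^\se_{\la R}(t)s_\la$ from
$1$, and the right side does not involve $\se$. If $Z$ is one letter then
$s_{11}[Z]=0$, so that
$\sum_\la d_{\la\mu}(t)s_\la=\Omega[t\,s_{11}]^\perp\BB_\mu$. Comparison with
\eqref{eq:K} finishes (2).

By (1), together with $c^{\sigma'}_{\la'\nu'}=c^\sigma_{\la\nu}\ge0$, parts
(3) and (4) follow from the statements
\[
 c_{\sigma;R}(t)\in\N[t],\qquad
 c_{\sigma';R'}(t)=t^{\|R\|}c_{\sigma;R}(t^{-1})
\]
for dominant sequences of rectangles. These are Theorems \ref{th:pos} and
\ref{th:dual} below.
\end{proof}

\begin{remark}
The remaining theorem proved in \cite{SZ} expands products of the $H^\se$ in
products of the $\tB^\se$. It is also contained in \eqref{eq:master}. Replace
$t$ by $t^2$ and take $h=f_\se[tX]$ to get
$H^\se(Z)=\Omega[f_\se[tZ]]\,\tB^\se_{t^2}(Z)$; for $\se=\nn$ this is the
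definition. For a partition $\alpha$ with $k$ parts, the coefficient of
$s_\alpha[Z]$ in $\Delta(Z)^{-1}H^\se(Z)$ is therefore
\[
 H^\se_\alpha=\sum_{\nu\in\Par^\se}\sum_\gamma t^{|\nu|}\,
 c^\alpha_{\nu\gamma}\,\tB^\se_\gamma\coeff_{t\to t^2}.
\]
Here $\gamma\in\Z^k$ is weakly decreasing and $c^\alpha_{\nu\gamma}$ is the
tensor product multiplicity for $GL_k$. Multiplying these identities for
$\alpha=R_1,\dots,R_L$ gives the expansion.
\end{remark}

\section{Creation operators for rectangles}\label{sec:rect}

Write $Q_{k,a}=\tB_{(a^k)}$ for the operator of height $k$ and width $a$, and
let $Q_{0,a}=1$.

\subsection{Quadratic relations}
The next lemma is the quantum $Q$-system. Relation \eqref{eq:Qsys} and some
cases of \eqref{eq:comm} are in \cite{SZ0}, and all of it is proved for
difference operators in \cite{DK3}. Here both relations are read off from one
product formula.

\begin{lemma}\label{lem:rel}
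For $k,l\ge1$,
\begin{align}
 Q_{k,a}^2&=t^k\,Q_{k,a+1}Q_{k,a-1}+Q_{k+1,a}Q_{k-1,a},\label{eq:Qsys}\\
 Q_{l,b}\,Q_{k,a}&=t^{(a-b)\min(k,l)}\,Q_{k,a}\,Q_{l,b}
 \qquad\text{if }0\le a-b\le|k-l|+1.\label{eq:comm}
\end{align}
\end{lemma}

\begin{proof}
Moving the translation to the right in \eqref{eq:tB} gives
$\tB(Z)\tB(W)=\Omega[tZ^*W]\,\tB(Z,W)$, where $(Z,W)$ is the concatenated
alphabet. Put $m=\min(k,l)$ and $e=|k-l|$. By Cauchy's formula and
\eqref{eq:shift},
\begin{equation}\label{eq:prod}
 Q_{k,a}Q_{l,b}=\sum_{\ell(\mu)\le m}t^{|\mu|}\,\tB_{(a^k,b^l)+\hat\mu},
 \qquad \hat\mu=(\mu_1,\dots,\mu_m,0^e,-\mu_m,\dots,-\mu_1).
\end{equation}
Only finitely many terms act nontrivially on a given symmetric function.

In the sum for $Q_{k,a}^2$, the terms with $\mu_k\ge1$ add up to
$t^kQ_{k,a+1}Q_{k,a-1}$, and those with $\mu_k=0$ add up to
$Q_{k+1,a}Q_{k-1,a}$. This is \eqref{eq:Qsys}.

In the sum for $Q_{l,b}Q_{k,a}$, the terms with $\mu_m\ge a-b$ add up to the
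right side of \eqref{eq:comm}. In any other term put $j=a-b-\mu_m$, so that
$1\le j\le e+1$. The middle $e+2$ entries of its index are $(a-j,c^e,b+j)$,
where $c$ is $a$ or $b$. If $j\le e$, apply \eqref{eq:vanish} to the first of
these entries and an entry $a$, or to an entry $b$ and the last of them.
If $j=e+1$, then $j=a-b$, and \eqref{eq:vanish} applies to the first and last.
So the term is zero.
\end{proof}

\subsection{Difference operators}
Let $\bx=x_1+\dots+x_N$ and $\by=y_1+\dots+y_M$. For
$I\subset[N]=\{1,\dots,N\}$ let $T_I$ multiply the variables $x_i$, $i\in I$,
by $t$. The case $M=0$ of the next lemma gives the operators of \cite{DK3};
see also \cite{DK4}.

\begin{lemma}\label{lem:diff}
If $a-k\ge M-N$, then for all $P\in\La$
\begin{equation}\label{eq:diff}
 (Q_{k,a}P)[\bx-\by]=\sum_{|I|=k}\ \prod_{i\in I}
 \biggl(x_i^a\,\frac{\prod_{j=1}^M(1-y_j/x_i)}{\prod_{j\notin I}(1-x_j/x_i)}\biggr)
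 \,T_I\,P[\bx-\by].
\end{equation}
\end{lemma}

\begin{proof}
Put $c_i=\prod_j(1-y_j/x_i)\big/\prod_{j\ne i}(1-x_j/x_i)$. For every integer
$r>M-N$ the rational function $z^{-r-1}\Omega[z(\bx-\by)]$ has no residue at
infinity, and the sum of its other residues gives
$h_r[\bx-\by]=\sum_ic_ix_i^r$. Hence, if $G(u_1,\dots,u_k)$ is a Laurent
polynomial with all exponents greater than $M-N$,
\[
 G(z_1^{-1},\dots,z_k^{-1})\,\Omega[Z(\bx-\by)]\coeff_{z^0}
 =\sum_{i_1,\dots,i_k}c_{i_1}\dotsm c_{i_k}\,G(x_{i_1},\dots,x_{i_k}).
\]
By \eqref{eq:tB}, the left side is $(Q_{k,a}P)[\bx-\by]$ for
\[
 G=(u_1\dotsm u_k)^a\prod_{r<s}(1-u_r/u_s)\;
 P[\bx-\by+(t-1)(u_1+\dots+u_k)],
\]
whose exponents are at least $a-k+1$. On the right, the terms with a repeated
index vanish. Sum over the orderings of each set $I$, using Weyl's identity
$\sum_{w\in S_k}w\prod_{r<s}(1-u_r/u_s)=\prod_{r\ne s}(1-u_r/u_s)$.
This gives \eqref{eq:diff}.
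\end{proof}

\section{Positivity}\label{sec:pos}

\begin{theorem}\label{th:pos}
If $R$ is a dominant sequence of rectangles, then $c_{\la;R}(t)\in\N[t]$.
\end{theorem}

Fix $N\ge|R|$ and take $M=0$. For $1\le k\le N$ and $a\ge0$, Lemma
\ref{lem:diff} says that $Q_{k,a}$ acts on symmetric polynomials as
\[
 D_{k,a}=\sum_{|I|=k}\ \prod_{i\in I}x_i^a
 \prod_{i\in I,\,j\notin I}\frac1{1-x_j/x_i}\;T_I .
\]
Also $Q_{0,a}$ acts as $D_{0,a}=1$, and for $a\ge1$ the operator $Q_{N+1,a}$
acts as $D_{N+1,a}=0$. Distinct shifts $x_i\mapsto t^{n_i}x_i$ restrict to
distinct ring homomorphisms on symmetric polynomials, and so are linearly
independent over the rational functions, by Dedekind's lemma. Therefore the
relations of Lemma \ref{lem:rel} hold for the $D_{k,a}$ as identities of
difference operators. We need \eqref{eq:Qsys} for $a\ge1$, and the following
part of \eqref{eq:comm}: \emph{operators of equal width commute, and operators
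of adjacent widths commute up to a power of $t$.}

\subsection{Inverse operators}
Give the Laurent monomial $x^\gamma$ the \emph{order} $\sum_i i\gamma_i$. Let
$\FF$ be the ring of series in Laurent monomials, over $\Q(t)$, with finitely
many terms below each order. The $D_{k,a}$ act on $\FF$ after expansion in
powers of $x_j/x_i$ for $i<j$. Write $O_n$ for any operator that raises order
by at least $n$, and put $\xi_k=x_1\dotsm x_k$.

The factor $1/(1-x_j/x_i)$ is $1+O_1$ if $i<j$, and $O_1$ if $i>j$. So in
$D_{k,a}$ the term $I=[k]$ is $\xi_k^a(1+O_1)T_{[k]}$, and every other term is
$\xi_k^aO_{a+1}$. It follows that $D_{k,a}$ is invertible on $\FF$:
\begin{equation}\label{eq:inv}
 D_{k,a}^{-1}=\sum_{n\ge0}(1-E^{-1}D_{k,a})^nE^{-1},\qquad E=\xi_k^aT_{[k]}.
\end{equation}
In $\xi_kD_{k,a}-D_{k,a+1}$ the terms $I=[k]$ cancel, which leaves
$\xi_k^{a+1}O_{a+1}$. Hence
\begin{equation}\label{eq:limit}
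 D_{k,a}D_{k,a+1}^{-1}=\xi_k^{-1}(1+O_{a+1}).
\end{equation}
Finally, for $a\ge1$ relation \eqref{eq:Qsys} gives the positive expansion
\begin{equation}\label{eq:geom}
 D_{k,a+1}^{-1}=t^k\,D_{k,a-1}\,D_{k,a}^{-2}\sum_{n\ge0}
 \bigl(D_{k-1,a}\,D_{k,a}^{-2}\,D_{k+1,a}\bigr)^n .
\end{equation}
For $k<N$ the operator in parentheses is $O_a$, because
$\xi_{k-1}\xi_{k+1}/\xi_k^2=x_{k+1}/x_k$; so the series converges. For $k=N$
it is zero, and the right side is a single monomial in the $D$'s.

\subsection{Constant terms}
Let $V=\prod_{i<j}(x_i-x_j)$, and let $\phi(F)$ be the constant term of $VF$.
For $1\le r<N$ let $\FF_r\subset\FF$ be the subring of series that are
symmetric in $x_r$ and $x_{r+1}$.

\begin{lemma}\label{lem:sym}
The functional $\phi$ vanishes on $\FF_r$. Every $D_{k,a}$ preserves $\FF_r$,
and so does $D_{k,a}^{-1}$ when $k\ne r$.
\end{lemma}

\begin{proof}
Let $F\in\FF_r$. Then $VF$ is antisymmetric in $x_r,x_{r+1}$, so its constant
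term is zero.

The difference operator $VD_{k,a}$ has polynomial coefficients and changes sign
when $x_r$ and $x_{r+1}$ are exchanged. So $VD_{k,a}F$ is antisymmetric. The
series $(x_r-x_{r+1})/V$ lies in $\FF_r$, since it is a product of geometric
series that the exchange permutes. Thus $(x_r-x_{r+1})D_{k,a}F$ is
antisymmetric, and is a convergent sum of antisymmetric binomials. Dividing
each of them by $x_r-x_{r+1}$ shows that $D_{k,a}F\in\FF_r$.

If $k\ne r$, then $E^{-1}$ preserves $\FF_r$, and hence so does the series
\eqref{eq:inv}.
\end{proof}

For $p\in\Z^N$ put $D_a^p=\prod_{k=1}^ND_{k,a}^{p_k}$ and
$\xi^p=\prod_k\xi_k^{p_k}$. Let $\rho=(N-1,\dots,1,0)$, so that
$x^\rho=\xi_1\dotsm\xi_{N-1}$.

\begin{prop}\label{pp:ind}
Let $a\ge0$, $p\in\Z^N$, and $n_0,\dots,n_a\in\N^{N-1}\times\Z$. Then
\[
 \phi\bigl(D_{a+1}^{-p}\,D_a^{n_a}\dotsm D_1^{n_1}D_0^{n_0}\,1\bigr)
 \in\N[t,t^{-1}].
\]
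\end{prop}

\begin{proof}
If $p_r\le0$ for some $r<N$, then no operator of height $r$ is inverted, and
the value is zero by Lemma \ref{lem:sym}. So assume $p_1,\dots,p_{N-1}\ge1$,
and use induction on $a$.

Let $a=0$. We have $D_{k,0}1=1$. The series $VD_1^{-p}1$ is homogeneous, and it
equals a power of $t$ times $x^{-\gamma}$ plus terms of higher order, where
$x^\gamma=\xi^p/x^\rho$. The vector $\gamma$ is weakly decreasing. If
$\gamma=0$, the constant term is a power of $t$. Otherwise $x^{-\gamma}$ has
nonzero degree or positive order, and the constant term is zero.

Let $a\ge1$. Expand each factor of $D_{a+1}^{-p}$ by \eqref{eq:geom}. The sign
of $p_N$ does not matter, since for $k=N$ the expansion is a monomial. Move the
operators of width $a-1$ to the right of those of width $a$. The argument of
$\phi$ becomes a convergent sum of terms
\[
 t^j\,D_a^{-q}\,D_{a-1}^{\,n_{a-1}+p}\,D_{a-2}^{n_{a-2}}\dotsm D_0^{n_0}\,1
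 \qquad(j\in\Z,\ q\in\Z^N),
\]
each with coefficient $1$. Finitely many of them contribute to $\phi$. Since
$n_{a-1}+p\in\N^{N-1}\times\Z$, the induction hypothesis applies to each.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pos}]
We may assume $|\la|=|R|$. Define $p\in\N^N$ by $\xi^p=x^{\la+\rho}$. By Weyl's
formula $c_{\la;R}(t)=\phi(\xi^{-p}\,\BB_R[\bx])$. By \eqref{eq:limit}, for
large $a$ this constant term is unchanged when $\xi^{-p}$ is replaced by
$\prod_k(D_{k,a}D_{k,a+1}^{-1})^{p_k}$. Hence, for some integer $j$,
\[
 c_{\la;R}(t)=t^j\,\phi\bigl(D_{a+1}^{-p}\,D_a^p\,\BB_R[\bx]\bigr).
\]
Take $a$ larger than every width in $R$. Since $R$ is dominant,
$\BB_R[\bx]=D_{a-1}^{n_{a-1}}\dotsm D_1^{n_1}1$, where the $k$-th entry of
$n_b$ counts the rectangles $(b^k)$ in $R$. By Proposition \ref{pp:ind}, the
polynomial $c_{\la;R}(t)$ has nonnegative integer coefficients.
\end{proof}

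\section{Duality}\label{sec:dual}

Let $\theta$ be the involution of $\La$ with
$\theta(c(t)s_\la)=c(t^{-1})s_{\la'}$, and put $C_{l,b}=\theta\,Q_{b,l}\,\theta$.
Then $C_{l,b}1=s_{(b^l)}=Q_{l,b}1$.

\begin{prop}\label{pp:mixed}
Let $k,a,l,b\ge1$. If $a-k\ge b-l$, then
$Q_{k,a}\,C_{l,b}=t^{kb}\,C_{l,b}\,Q_{k,a}$.
\end{prop}

\begin{proof}
Take $M-N=a-k$, and write \eqref{eq:diff} as $\sum_I\alpha_IT_I$. Since
$l-b\ge N-M$, Lemma \ref{lem:diff} also applies to $Q_{b,l}$ with $\bx$ and
$\by$ exchanged. As $s_{\la'}[X]=(-1)^{|\la|}s_\la[-X]$, it shows that
$C_{l,b}$ acts on $P[\bx-\by]$ as $\sum_{|J|=b}\beta_JS_J$. Here $S_J$ divides
the variables $y_j$, $j\in J$, by $t$, and
\[
 \beta_J=(-1)^{bl}\prod_{j\in J}\biggl(y_j^l\,
 \frac{\prod_{i=1}^N(1-x_i/y_j)}{\prod_{i\notin J}(1-y_i/y_j)}\biggr).
\]
The shifts $T_I$ and $S_J$ commute, and
\[
 \frac{T_I(\beta_J)}{\beta_J}
 =\prod_{i\in I,\,j\in J}\frac{y_j-tx_i}{y_j-x_i}
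 =t^{kb}\prod_{i\in I,\,j\in J}\frac{1-y_j/(tx_i)}{1-y_j/x_i}
 =t^{kb}\,\frac{S_J(\alpha_I)}{\alpha_I}.
\]
So $\alpha_IT_I\,\beta_JS_J=t^{kb}\,\beta_JS_J\,\alpha_IT_I$ for all $I$ and
$J$, and the relation holds after evaluation at $\bx-\by$. Since $N$ may be
arbitrarily large, setting $\by=0$ shows that it holds on $\La$.
\end{proof}

\begin{theorem}\label{th:dual}
If $R$ is a dominant sequence of rectangles, then
$\BB_R=t^{\|R\|}\,\theta\,\BB_{R'}$. Equivalently,
$c_{\la';R'}(t)=t^{\|R\|}c_{\la;R}(t^{-1})$ for all $\la$.
\end{theorem}

\begin{proof}
Renumber the rectangles $(a_i^{k_i})$ so that $a_i-k_i$ weakly decreases.
Write $Q_i=Q_{k_i,a_i}$, $C_i=C_{k_i,a_i}$ and $n_+=\max(n,0)$. All sums below
are over $i<j$. Replace $Q_L1$ by $C_L1$, move $C_L$ to the left by
Proposition \ref{pp:mixed}, and repeat. This gives
\begin{equation}\label{eq:d1}
 Q_1\dotsm Q_L1=t^{\sum k_ia_j}\,C_L\dotsm C_11 .
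\end{equation}
If $i<j$ and $a_i<a_j$, then $a_j-a_i\le k_j-k_i$, so \eqref{eq:comm} gives
$Q_iQ_j=t^{k_i(a_j-a_i)}Q_jQ_i$. Operators of equal width commute. Sorting by
width therefore gives
\begin{equation}\label{eq:d2}
 Q_1\dotsm Q_L1=t^{\sum k_i(a_j-a_i)_+}\,\BB_R .
\end{equation}
Width minus height also weakly decreases along the transposed rectangles taken
in reverse order. Apply \eqref{eq:d2} to them, and then apply $\theta$:
\begin{equation}\label{eq:d3}
 C_L\dotsm C_11=t^{-\sum a_j(k_i-k_j)_+}\,\theta\,\BB_{R'} .
\end{equation}
For $i<j$ the numbers $a_j-a_i$ and $k_i-k_j$ are not both positive, so
\[
 k_ia_j-k_i(a_j-a_i)_+-a_j(k_i-k_j)_+
 =\bigl(k_i-(k_i-k_j)_+\bigr)\bigl(a_j-(a_j-a_i)_+\bigr).
\]
The right side is $\min(k_i,k_j)\min(a_i,a_j)$. Thus \eqref{eq:d1},
\eqref{eq:d2} and \eqref{eq:d3} combine to give the theorem.
\end{proof}

This completes the proof of Theorem \ref{th:main}.

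\begin{example}
Let $R=((2),(1))$, so that $R'=((1,1),(1))$ and $\|R\|=1$. By \eqref{eq:prod},
$\BB_R=s_{21}+t\,s_3$ and $\BB_{R'}=s_{111}+t\,s_{21}$, and indeed
$\BB_R=t\,\theta\,\BB_{R'}$. Skewing $\BB_R$ by $\Omega[t\,s_{11}]$ gives
\[
 \tB^\se_2\tB^\se_11=s^\se_{21}+t\,s^\se_3+t\,s^\se_1
\]
for each $\se\ne\nn$.
\end{example}

\end{document}
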